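\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk*}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An elementary proof of Shamis' theorems on periodic approximations
of analytic almost periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Shamis proved a weak form of Last's conjecture on the periodic approximants of
a one-frequency Schr\"odinger operator with analytic potential, and an
exponential bound on the average measure of their spectra. We give short
self-contained proofs of these results, for all irrational frequencies.

The difficult ingredient of the original argument is the continuity of the
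Lyapunov exponent, due to Bourgain and Jitomirskaya. In its place we use two
elementary inequalities: one for the square of a subharmonic function, and one
for a product of two unimodular matrices. A short proof of the continuity
theorem itself comes out as a by-product.
\end{abstract}

\section{Introduction}

The subject of this note is the family of operators
\[ [H_{\alpha,\theta}\psi](n) = \psi(n+1)+\psi(n-1)+f(2\pi\alpha n+\theta)\psi(n)~,
   \quad \psi\in\ell^2(\mathbb{Z})~. \]
The function $f$ is $2\pi$-periodic, real on the real axis, and analytic in a
neighborhood of the strip $|\im z|\le\eta$, where $\eta>0$.

For a fraction $p/q$, always taken in lowest terms, let $\sigma(p/q,\theta)$ be
the spectrum of $H_{p/q,\theta}$.\footnote{In \cite{S} the operator acts on the
half-line, and $\sigma(p/q,\theta)$ is its essential spectrum. This is the same
set.} Put
\[ S_-(p/q)=\bigcap_\theta\sigma(p/q,\theta)~,\quad
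   S_-(p/q,\epsilon)=\bigcap_\theta\big\{E \mid \dist(E,\sigma(p/q,\theta))<\epsilon\big\}~. \]
For irrational $\alpha$, these sets are to be compared with the zero set of the
Lyapunov exponent (defined in Section~\ref{s:transfer}),
\[ \mathcal{A}(\alpha)=\{E\in\mathbb{R}\mid\bar\gamma(E,\alpha)=0\}~, \]
which is an essential support of the absolutely continuous spectrum.

\vspace{2mm}
Last conjectured that $\mathcal{A}(\alpha)$ can be recovered as a limit of the
sets $S_-(p/q)$. The next two theorems make up the weak form of this conjecture
established by Shamis \cite{S}. An energy belongs to the $\limsup$ of a family
of sets if it belongs to them for some fractions arbitrarily close to $\alpha$,
and to the $\liminf$ if it does so for all fractions close enough to $\alpha$.

\begin{thm}\label{thm:sup}
If $\alpha$ is irrational, then
\[ \limsup_{p/q\to\alpha}S_-(p/q)\subset\mathcal{A}(\alpha)~. \]
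\end{thm}

\begin{thm}\label{thm:sub}
If $\alpha$ is irrational, then
\[ \mathcal{A}(\alpha)\subset\bigcap_{\epsilon>0}\liminf_{p/q\to\alpha}S_-(p/q,\epsilon)~. \]
\end{thm}

\noindent The third theorem of \cite{S} makes the first one quantitative.

\begin{thm}\label{thm:len}
There is a number $d$, depending only on $f$, with the following property.
Given $\alpha\notin\mathbb{Q}$ and $\epsilon>0$, one can find $\delta>0$ so that
\begin{equation}\label{eq:len}
 \big|\{\theta\in[0,2\pi)\mid E\in\sigma(p/q,\theta)\}\big|
 \le 2\pi\exp\Big[-\frac{q}{2d}\,(\bar\gamma(E,\alpha)-\epsilon)_+\Big]
\end{equation}
whenever $|p/q-\alpha|<\delta$ and $E\in\mathbb{R}$. Hence, for compact
$I\subset\mathbb{R}$,
\begin{equation}\label{eq:int}
 \int_0^{2\pi}|\sigma(p/q,\theta)\cap I|\,d\theta
 \le 2\pi\int_I\exp\Big[-\frac{q}{2d}\,(\bar\gamma(E,\alpha)-\epsilon)_+\Big]\,dE~.
\end{equation}
If $f$ is a non-constant trigonometric polynomial, its degree can serve as $d$.
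\end{thm}

The conjecture has since been settled. Jitomirskaya and Marx \cite{JM} proved
it, up to sets of measure zero, along suitable continued fraction approximants.
Jitomirskaya, Li and Shao \cite{JLS} proved convergence in measure along every
sequence, and showed that the stronger formulation in \cite{S} fails. Both
papers quote Theorem~\ref{thm:sup} for one of the two inclusions.

\vspace{2mm}
Our purpose is to prove Theorems~\ref{thm:sup}--\ref{thm:len} using only
textbook facts. In \cite{S}, all three rest on the theorem of Bourgain and
Jitomirskaya \cite{BJ} that $\bar\gamma$ is jointly continuous at irrational
frequencies; Nazarov's inequality and the Combes--Thomas estimate are used as
well. The proof in \cite{BJ} combines a large deviation theorem with the
avalanche principle of Goldstein and Schlag \cite{GS}.

The shortest earlier proof of continuity that we know, and the one closest to
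ours, is due to Avila, Jitomirskaya and Sadel \cite[Sections~2--4]{AJS}, who
relate their approach to the appendix of Bourgain's paper \cite{B}. We borrow
their plan: find a horizontal line in the strip on which the transfer matrices
of lengths $n$ and $2n$ have the expected size at \emph{every} point, and return
to the real axis by convexity. In \cite{AJS}, the line is found by estimating
hitting probabilities of Brownian motion through capacities. It is then
exploited by means of invariant cone fields and the continuity of the exponent
for dominated cocycles.

Our contribution is to replace each of these two steps by a short computation.
The line is found by applying Taylor's formula to the mean square of the
logarithm of the norm (Lemma~\ref{l:line}). It is exploited by evaluating one
matrix inequality on a Floquet solution (Lemma~\ref{l:floquet}). Both
computations use that the determinant is one, whereas \cite{AJS} also covers
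singular and higher-dimensional cocycles.

\begin{rmk*}
Theorem~\ref{thm:sub} needs neither of these lemmas. Our proof of it is valid
for every continuous $f$.
\end{rmk*}

Section~\ref{s:prel} fixes the notation. Section~\ref{s:ap} contains the two
lemmas and the resulting lower bound on $\bar\gamma(E,p/q)$. The three theorems
are proved in Section~\ref{s:pfs}, and the Bourgain--Jitomirskaya theorem in
Section~\ref{s:bj}.

\section{Preliminaries}\label{s:prel}

\subsection{Transfer matrices}\label{s:transfer}

Vectors in $\mathbb{C}^2$ carry the Euclidean norm $|\cdot|$, and matrices carry
the Hilbert--Schmidt norm $\|\cdot\|$. The latter is submultiplicative, and
$\|A^{-1}\|=\|A\|\ge\sqrt2$ for $A\in SL_2(\mathbb{C})$. For real $E,\beta$ and
$|\im z|\le\eta$, let
\[ T(z)=\begin{pmatrix}E-f(z)&-1\\1&0\end{pmatrix}~,\quad
   \Phi_n(z)=T(z+2\pi n\beta)\cdots T(z+2\pi\beta)~, \]
and
\[ u_n(z)=\frac1n\ln\|\Phi_n(z)\|~,\qquad
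   L_n(t)=\frac1{2\pi}\int_0^{2\pi}u_n(\theta+it)\,d\theta~. \]
The energy $E$ and the frequency $\beta$ are suppressed in this notation. Since
$nL_n(0)$ is subadditive, the Lyapunov exponent
\[ \bar\gamma(E,\beta)=\lim_{n\to\infty}L_n(0)=\inf_nL_n(0)\ge0 \]
exists. It does not depend on the choice of norm. As an infimum of continuous
functions, it is upper semicontinuous in $(E,\beta)$.

\subsection{Complex phases}

All the spectra lie in the interval
$J=\{E\in\mathbb{R} \mid |E|\le2+\max_{\mathbb{R}}|f|\}$. Let $K=K(f)>0$ be the
maximum of $\ln\|T(z)\|$ over $E\in J$ and $|\im z|\le\eta$. From the
definitions and the identity
\begin{equation}\label{eq:shift}
 \Phi_n(z+2\pi\beta)=T(z+2\pi(n+1)\beta)\,\Phi_n(z)\,T(z+2\pi\beta)^{-1}
\end{equation}
we get, for $E\in J$,
\begin{equation}\label{eq:u}
 0\le u_n\le K~,\qquad |u_n(z+2\pi\beta)-u_n(z)|\le\frac{2K}{n}~.
\end{equation}

The logarithm of the Euclidean norm of a non-vanishing holomorphic vector
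function is smooth and subharmonic. Thus $\Delta u_n\ge0$, where
$\Delta=\partial_\theta^2+\partial_t^2$ and $z=\theta+it$. Integrating over
$\theta$ gives $L_n''\ge0$. So $L_n$ is a convex function from $[-\eta,\eta]$ to
$[0,K]$. Its difference quotient $(L_n(t)-L_n(0))/t$ lies between the values at
$t=\pm\eta$, whence
\begin{equation}\label{eq:lip}
 |L_n(t)-L_n(0)|\le K|t|/\eta\qquad(E\in J,\ |t|\le\eta)~.
\end{equation}

\subsection{Rational frequencies}

Let $\beta=p/q$, and write $D_q=\tr\Phi_q$. By Floquet theory (see, e.g.,
\cite[Chapter~7]{T}),
\begin{equation}\label{eq:floquet}
 E\in\sigma(p/q,\theta)\iff|D_q(\theta)|\le2\iff\rho(\Phi_q(\theta))=1~,
\end{equation}
where $\rho$ is the spectral radius. For $n=q$, the identity (\ref{eq:shift}) is
a conjugation. Hence $D_q$ has the periods $2\pi p/q$ and $2\pi$, and therefore
\begin{equation}\label{eq:per}
 D_q(z+2\pi/q)=D_q(z)~,\qquad \sigma(p/q,\theta+2\pi/q)=\sigma(p/q,\theta)~.
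\end{equation}
This is the symmetry behind Chambers' formula \cite{Ch}. Finally,
$\Phi_{kq}=\Phi_q^k$, so Gelfand's formula and bounded convergence yield
\begin{equation}\label{eq:rho}
 \lim_{k\to\infty}L_{kq}(t)=\frac1{2\pi q}\int_0^{2\pi}\ln\rho(\Phi_q(\theta+it))\,d\theta~.
\end{equation}
At $t=0$, the left-hand side is $\bar\gamma(E,p/q)$.

\section{Variations on the avalanche principle}\label{s:ap}

We first find a line on which $u_n$ and $u_{2n}$ are both almost constant. The
computation is the classical one that proves Caccioppoli's inequality.

\begin{lemma}\label{l:line}
Fix $E\in J$, an irrational frequency $\alpha$, and $0<h\le\eta$. There are
$t_n\in[-h,h]$ such that
\[ \max_{m\in\{n,2n\}}\ \max_\theta\,|u_m(\theta+it_n)-L_m(t_n)|\longrightarrow0
   \qquad(n\to\infty)~. \]
\end{lemma}

\begin{proof}
The function
\[ F(t)=\int_0^{2\pi}\big(u_n^2+u_{2n}^2\big)(\theta+it)\,d\theta \]
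takes values in $[0,4\pi K^2]$. By Taylor's formula, there is $t_n\in[-h,h]$ with
\[ h^2F''(t_n)=F(h)-2F(0)+F(-h)\le8\pi K^2~. \]
By periodicity in $\theta$, we have
$F''=\int_0^{2\pi}\Delta(u_n^2+u_{2n}^2)\,d\theta$. Since $u_m\ge0$ and
$\Delta u_m\ge0$,
\[ \Delta(u_m^2)=2u_m\Delta u_m+2|\nabla u_m|^2\ge2(\partial_\theta u_m)^2~. \]
Thus, for $m=n$ and for $m=2n$, the function $v(\theta)=u_m(\theta+it_n)$
satisfies $\int_0^{2\pi}(v')^2\le4\pi K^2/h^2$. By the Cauchy--Schwarz
inequality,
\[ |v(\theta)-v(\theta')|\le\frac{4K}{h}\,|\theta-\theta'|^{1/2}~. \]

Given $\tau>0$, choose $N$ so that the points $2\pi k\alpha$, $0\le k\le N$, are
$\tau$-dense modulo $2\pi$. One can go from any phase to any other by at most
$N$ shifts by $2\pi\alpha$ and one shift of length at most $\tau$. In view of
(\ref{eq:u}),
\[ \max v-\min v\le\frac{2KN}{n}+\frac{4K}{h}\sqrt\tau~. \]
Let $n\to\infty$ and then $\tau\to0$, and recall that $L_m(t_n)$ is the mean of $v$.
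\end{proof}

The second lemma passes from the lengths $n$ and $2n$ to the full period. No
relation between $n$ and $q$ is assumed.

\begin{lemma}\label{l:floquet}
Let the frequency be $p/q$, and let $n\ge1$, $|t|\le\eta$. At every point $z$ of
the line $\im z=t$,
\[ 2\,\rho(\Phi_q(z))^{n/q}\ge
   \frac{\min_\theta\|\Phi_{2n}(\theta+it)\|}{\max_\theta\|\Phi_n(\theta+it)\|}~. \]
\end{lemma}

\begin{proof}
For $A,B\in SL_2(\mathbb{C})$ and a unit vector $w$,
\begin{equation}\label{eq:AB}
 \|AB\|\le\|B\|\,|Aw|+\|A\|\,|B^{-1}w|~.
\end{equation}
Indeed, take a unit vector $w'$ with $\det(w,w')=1$, and expand $Bx$ in the
basis $w,w'$ by Cramer's rule. As $\det(w,Bx)=\det(B^{-1}w,x)$, we obtain
\[ ABx=\det(Bx,w')\,Aw+\det(B^{-1}w,x)\,Aw'\qquad(x\in\mathbb{C}^2)~. \]
This writes $AB$ as a sum of two maps of rank at most one. For such maps the
Hilbert--Schmidt norm is the operator norm, and (\ref{eq:AB}) follows.

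Write $\rho(\Phi_q(z))=r^q$, so that $r\ge1$. Let $w_0$ be an eigenvector of
$\Phi_q(z)$ whose eigenvalue has modulus $r^q$, and define $w_m$ for all
$m\in\mathbb{Z}$ by $w_m=T(z+2\pi mp/q)\,w_{m-1}$. The sequence $r^{-m}|w_m|$
has period $q$. Choose $m$ at which it is largest, and rescale so that
$|w_m|=1$. Then $|w_{m\pm n}|\le r^{\pm n}$. Apply (\ref{eq:AB}) with
\[ w=w_m~,\quad A=\Phi_n(z+2\pi mp/q)~,\quad B=\Phi_n(z+2\pi(m-n)p/q)~. \]
Here $Aw=w_{m+n}$ and $B^{-1}w=w_{m-n}$, so
\[ \|\Phi_{2n}(z+2\pi(m-n)p/q)\|=\|AB\|
   \le(r^n+r^{-n})\max_\theta\|\Phi_n(\theta+it)\|~.\qedhere \]
\end{proof}

\begin{rmk*}
Lemma~\ref{l:floquet} is a one-sided form of the avalanche principle \cite{GS},
and (\ref{eq:AB}) is an inequality of Ptolemy type. For proofs of the full
principle through hyperbolic geometry, see Oreg\'on-Reyes \cite{O} and Sampaio
\cite{Sa}.
\end{rmk*}

Together, the two lemmas give the main estimate.

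\begin{prop}\label{p:lower}
For $\alpha\notin\mathbb{Q}$ and $\epsilon>0$ there is $\delta>0$ such that
\[ \bar\gamma(E,p/q)\ge\bar\gamma(E,\alpha)-\epsilon
   \qquad(E\in J,\ |p/q-\alpha|<\delta)~. \]
\end{prop}

\begin{proof}
Let $\kappa=\min(\epsilon/9,K)$ and $h=\kappa\eta/K$. Fix $E_0\in J$, and put
$\gamma=\bar\gamma(E_0,\alpha)$. By Lemma~\ref{l:line}, the bound
(\ref{eq:lip}), and the convergence $L_m(0)\to\gamma$, we can choose
$n\ge(\ln2)/\kappa$ and $|t|\le h$ so that, at the parameters $(E_0,\alpha)$,
\[ \max_\theta|u_m(\theta+it)-\gamma|<2\kappa\qquad(m=n,2n)~. \]
Keep $n$ and $t$ fixed. By continuity, these two inequalities remain true for
all $(E,\beta)$ in an open neighborhood $U$ of $(E_0,\alpha)$ in
$J\times\mathbb{R}$. If $(E,p/q)\in U$, Lemma~\ref{l:floquet} gives, for every
$\theta$,
\[ \frac1q\ln\rho(\Phi_q(\theta+it))
   \ge2(\gamma-2\kappa)-(\gamma+2\kappa)-\frac{\ln2}{n}\ge\gamma-7\kappa~. \]
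By (\ref{eq:rho}) and (\ref{eq:lip}), it follows that
\begin{equation}\label{eq:local}
 \bar\gamma(E,p/q)\ge\bar\gamma(E_0,\alpha)-8\kappa\qquad\text{for }(E,p/q)\in U~.
\end{equation}
By upper semicontinuity, we may shrink $U$ to a rectangle on which also
$\bar\gamma(E,\alpha)\le\bar\gamma(E_0,\alpha)+\kappa$. The required inequality
then holds on $U$, and finitely many such rectangles cover $J\times\{\alpha\}$.
\end{proof}

\section{Proofs of the theorems}\label{s:pfs}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
If $E\in S_-(p/q)$, then $E\in J$, and $\bar\gamma(E,p/q)=0$ by
(\ref{eq:floquet}) and (\ref{eq:rho}). If this happens for fractions arbitrarily
close to $\alpha$, Proposition~\ref{p:lower} forces $\bar\gamma(E,\alpha)=0$.
\end{proof}

The next proof joins two standard arguments: the use of finitely supported test
functions to compare nearby frequencies (cf.\ Avron and Simon \cite{AS}), and
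Shnol's truncation of a solution (see \cite[Section~2.4]{CFKS}).

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Suppose that $E\notin\liminf_{p/q\to\alpha}S_-(p/q,\epsilon)$ for some
$\epsilon>0$. We must show that $\bar\gamma(E,\alpha)>0$. There are
$p_j/q_j\to\alpha$ and phases $\theta_j$ with
$\dist(E,\sigma(p_j/q_j,\theta_j))\ge\epsilon$. Fix any $\theta$. Since
$q_j\to\infty$, (\ref{eq:per}) allows us to assume that $\theta_j\to\theta$. By
self-adjointness, every finitely supported $\varphi$ then satisfies
\begin{equation}\label{eq:gap}
 \|(H_{\alpha,\theta}-E)\varphi\|_{\ell^2}
 =\lim_{j\to\infty}\|(H_{p_j/q_j,\theta_j}-E)\varphi\|_{\ell^2}
 \ge\epsilon\|\varphi\|_{\ell^2}~.
\end{equation}

Let $\psi$ solve the difference equation $H_{\alpha,\theta}\psi=E\psi$ with
$\psi(0)=1$, $\psi(1)=0$. Put
\[ w_n=\begin{pmatrix}\psi(n+1)\\ \psi(n)\end{pmatrix}~,\qquad
   s_n=\sum_{|k|\le n}|\psi(k)|^2~. \]
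For $n\ge1$, take $\varphi$ to be the restriction of $\psi$ to $[-n,n]$. Then
$(H_{\alpha,\theta}-E)\varphi$ is supported at $\pm n$ and $\pm(n+1)$, and
(\ref{eq:gap}) reads
\[ \epsilon^2s_n\le|w_n|^2+|w_{-n-1}|^2=s_{n+1}-s_{n-1}~. \]
In particular, $s_{n+1}\ge(1+\epsilon^2)s_{n-1}$. As $s_0=|w_0|=1$, we get for
even $n\ge2$
\[\begin{split}
 \epsilon^2(1+\epsilon^2)^{n/2}\le\epsilon^2s_n
 &\le\|\Phi_n(\theta)\|^2+\|\Phi_{n+1}(\theta-2\pi(n+1)\alpha)^{-1}\|^2\\
 &\le\|\Phi_n(\theta)\|^2\,\|\Phi_{n+1}(\theta-2\pi(n+1)\alpha)\|^2~,
\end{split}\]
because both summands are at least $2$. This holds for every $\theta$. Take
logarithms, average over $\theta$, divide by $n$, and let $n\to\infty$. The
result is $\bar\gamma(E,\alpha)\ge\frac18\ln(1+\epsilon^2)>0$.
\end{proof}

For Theorem~\ref{thm:len} we also need to bound the measure of the set where the
discriminant is small. As in \cite{S}, we use (\ref{eq:per}) and Avila's
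truncation of the Fourier series \cite{Av}. The truncation has bounded degree,
so instead of appealing to Nazarov's inequality we can simply factor it.

\begin{prop}\label{p:level}
Let $d=\lceil K/\eta\rceil$, or let $d\ge1$ be the degree of $f$ if $f$ is a
non-constant trigonometric polynomial. For $E\in J$ and $q\ge2/\eta$,
\[ \big|\{\theta\in[0,2\pi)\mid E\in\sigma(p/q,\theta)\}\big|
   \le30\pi d\,\exp\Big[-\frac q{2d}\,\bar\gamma(E,p/q)\Big]~. \]
\end{prop}

\begin{proof}
By (\ref{eq:per}), the function $g(x)=D_q(x/q)$ is $2\pi$-periodic. By
(\ref{eq:floquet}), the set in question has the same measure as
$X=\{x\in[0,2\pi)\mid|g(x)|\le2\}$. We may assume that $|X|>0$.

The function $g$ is analytic and bounded by $2e^{Kq}$ for $|\im x|\le q\eta$, so
its Fourier coefficients obey $|c_k|\le2e^{Kq-|k|q\eta}$. Let
$Q(x)=\sum_{|k|\le d}c_ke^{ikx}$. If $d\ge K/\eta$, then on the real axis
\[ |g-Q|\le\frac4{e^{q\eta}-1}\le1~. \]
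If $f$ is a trigonometric polynomial of degree $d$, then $D_q$ has degree at
most $dq$, and $g=Q$. In both cases $|Q|\le3$ on $X$.

For real $x$, write $|Q(x)|=c\prod_j|e^{ix}-\zeta_j|$, with at most $2d$ factors.
Put $s=|X|/(5\pi d)<1$. A disc of radius $s$ meets the unit circle in a set of
length at most $2\pi s$, and $2d\cdot2\pi s<|X|$. Hence some $x_0\in X$
satisfies $|e^{ix_0}-\zeta_j|\ge s$ for all $j$. For every real $x$,
\[ |e^{ix}-\zeta_j|\le|e^{ix_0}-\zeta_j|+2\le\frac3s\,|e^{ix_0}-\zeta_j|~, \]
and consequently
\[ |g(x)|\le1+3\,(3/s)^{2d}\le(6/s)^{2d}=\big(30\pi d/|X|\big)^{2d}~. \]
Since $\rho(A)\le\max(1,|\tr A|)$ for $A\in SL_2(\mathbb{R})$, formula
(\ref{eq:rho}) shows that the right-hand side also bounds
$\exp[q\bar\gamma(E,p/q)]$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:len}]
For $E\notin J$ the set in (\ref{eq:len}) is empty, so let $E\in J$. Take $d$
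from Proposition~\ref{p:level}, and $\delta$ from Proposition~\ref{p:lower} with
$\epsilon/2$ in place of $\epsilon$. Since $\alpha$ is irrational, we can
decrease $\delta$ so that $|p/q-\alpha|<\delta$ implies $q\ge2/\eta$ and
$e^{q\epsilon/(4d)}\ge15d$. The measure of the set is then at most
\[ 30\pi d\,\exp\Big[-\frac q{2d}\Big(\bar\gamma(E,\alpha)-\frac\epsilon2\Big)\Big]
   \le2\pi\exp\Big[-\frac q{2d}\,(\bar\gamma(E,\alpha)-\epsilon)\Big]~. \]
It is also at most $2\pi$, which proves (\ref{eq:len}). Integration over
$E\in I$ gives (\ref{eq:int}).
\end{proof}

\section{The Bourgain--Jitomirskaya theorem}\label{s:bj}

Only a few more lines are needed to recover the result on which the original
proofs were based.

\begin{thm*}[Bourgain--Jitomirskaya \cite{BJ}]
The function $\bar\gamma$ on $\mathbb{R}^2$ is continuous at every point
$(E_0,\alpha)$ with $\alpha\notin\mathbb{Q}$.
\end{thm*}

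\begin{proof}
Section~\ref{s:ap} uses nothing about the interval $J$ except its compactness.
Enlarging $J$, and with it $K$, we may assume that $E_0$ is an interior point.
For every small $\kappa>0$, the bound (\ref{eq:local}) then holds at all
rational frequencies in an open neighborhood $U\subset\mathbb{R}^2$ of
$(E_0,\alpha)$. By upper semicontinuity, every $(E,\beta)\in U$ satisfies
\[ \bar\gamma(E,\beta)\ge\limsup_{p/q\to\beta}\bar\gamma(E,p/q)
   \ge\bar\gamma(E_0,\alpha)-8\kappa~. \]
Thus $\bar\gamma$ is also lower semicontinuous at $(E_0,\alpha)$.
\end{proof}

\end{document}
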